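\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cl}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\opp}{\mathsf O}
\newcommand{\val}{\mathrm{val}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\forge}{\mathsf{forge}}

\title{Team Games with Perfect Recall:\\ Observable States, Uncomputable Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

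\begin{abstract}
In a concurrent team game, agents with independent sources of randomness play against an adversary, and everybody sees the state. The known algorithms for these games assume that an agent forgets its own past actions. We show that without this assumption the model is as general as games with partial observation. Every finite two-player zero-sum game with hidden states and private signals can be simulated, with arbitrarily small error, by a deterministic game with a public state and a team of two.

It follows that, for every fixed $\lambda>0$, no algorithm separates games of value above $1-\lambda$ from games of value below $\lambda$. This holds for reachability and for safety, and already when each agent remembers only its last action. The threshold problem for reachability, which is in $\exists\mathbb R$ for forgetful agents, becomes $\mathsf{RE}$-complete, and model checking Individually Randomised ATL becomes undecidable.
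\end{abstract}

\section{Introduction}

A distributed controller is often designed in one place and then run as separate components, each with its own random number generator. \emph{Concurrent team games} model this situation. A team of agents and an opponent choose actions simultaneously, these actions determine the next state, and the agents have no common coin. The basic question is whether the team can satisfy its objective with probability at least $1-\lambda$.

Much is now known about these games. Almost-sure reachability is $\mathsf{NP}$-complete~\cite{dAF03,BHMST26a}. Deciding whether the probability of reaching a target can be made to exceed a threshold is in $\exists\mathbb R$~\cite{BHMST26a}. Brice, Henzinger, Montaseri, Shafiee and Thejaswini~\cite{BHMST26b} recently proved that limit-sure reachability is $\mathsf{NP}$-complete and that limit-sure safety is in $\mathsf P$. They ask about models that lie between fully shared and unshared randomness.

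These results share a convention: a strategy is a function of the sequence of states. An agent with such a strategy does not know the outcome of its own previous coin toss. We call it \emph{forgetful}. With one player on each side, forgetting does not affect the value. For a team it is a real restriction, and it does not follow from the absence of shared randomness, since a device that tosses a coin can store the result. The usual assumption in game theory and in decentralised planning is \emph{perfect recall}, under which every player remembers its own actions.

\begin{example}\label{ex:door}
We add one preliminary round to the door game of~\cite{BHMST26a}. In state $s_0$ two robots each choose left or right, and the game moves to $s_=$ or $s_{\neq}$ according to whether they agree. There each robot picks a side of a door, and a guard picks a side to watch. If the robots pick different sides, they fail. If they pick the unwatched side, they win. Otherwise the game returns to $s_0$.

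Suppose that forgetful robots go left at the door with probabilities $a$ and $b$. We have
\[
\min\{ab,(1-a)(1-b)\}\le\tfrac12\bigl(a(1-b)+b(1-a)\bigr).
\]
So the guard can make winning at most half as likely as failing in every round, and the team wins with probability at most $1/3$.

Robots that remember their last action win almost surely. They choose uniformly in $s_0$. At the door, the first robot repeats its choice, while the second repeats its choice in $s_=$ and reverses it in $s_{\neq}$. They always agree, and the guard knows nothing about their side.
\end{example}

Agents that start without shared randomness may therefore manufacture it. Can we still compute what they achieve? One might hope so. The state is fully observed and nobody receives a private signal, whereas the classical undecidability proofs for games use hidden states or private inputs. We show that the answer is no.

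\paragraph{Our contributions.}
\begin{enumerate}[itemsep=2pt]
\item Every two-player zero-sum game with hidden states and private signals is simulated, up to any error $\varepsilon>0$, by a deterministic team game with two agents and a public state (Theorem~\ref{thm:sim}).
\item For every fixed $\lambda>0$, it is undecidable whether the value of a reachability game is above $1-\lambda$ or below $\lambda$ (Theorem~\ref{thm:reach}). Remembering one action suffices. The threshold problem is $\mathsf{RE}$-complete.
\item The same gap is undecidable for safety (Theorem~\ref{thm:safe}). Here $1-\lambda$ cannot be replaced by $1$, because safety with value $1$ stays in $\mathsf P$.
\end{enumerate}
As corollaries, model checking Individually Randomised ATL is undecidable under perfect recall, and the discounted max-min values of a three-player game with observed states need not converge. We do not settle the limit-sure reachability problem under perfect recall.

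The difficulty is that the transition function remembers nothing but the public state. A hidden state must be stored by the players, who would all like to falsify it. We give the opponent an authenticated encryption of that state. The key is the colour of an edge in a random graph, and each agent gets one endpoint. In every round the players hand back what they hold, and the transition function decrypts the state, performs one step and deals again.

The agents could cheat by returning another edge, or by saving old edges until they share enough randomness to produce new ones. We prevent saving by publishing one endpoint of each returned edge. Substitution is prevented by the structure of the graph, together with a bounded number of audits by the opponent. Since plays are unboundedly long, an ordinary round must cause no additive error at all. The main technical statement, Lemma~\ref{lem:token}, provides this.

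\subsection*{Related work}

\paragraph{Teams and secret correlation.}
Team max-min values go back to von Stengel and Koller~\cite{vSK97}, and Celli and Gatti~\cite{CG18} study them on finite trees. That private actions and public signals can generate correlation, as in Example~\ref{ex:door}, is known from repeated games~\cite{Leh91}. Gossner and Tomala~\cite{GT07} characterise the resulting team value for a class of signal structures. Gossner and H\"orner~\cite{GH10} determine when such correlation is useless. These papers are the closest to ours in their information structure. They concern games without states and do not address computability.

\paragraph{Stochastic games with observed states.}
When all actions are public, the min-max value exists in the uniform sense for any number of players~\cite{Ney03}. With two players, discounted values do not depend on whether actions are observed, and they converge~\cite{BK76}. Two-player games with hidden actions also have a uniform max-min value~\cite{Cou03,RSV03}. Our negative results use three players and hidden actions.

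\paragraph{Partial observation.}
Undecidability is classical for teams with private inputs~\cite{PR79,PR90} and for planning with hidden states~\cite{CL89,MHC03}. Games with hidden states may also fail to have a limit value~\cite{Zil16}. See~\cite{CLSZ26} for recent positive results under additional hypotheses. Theorem~\ref{thm:sim} transfers the negative results on hidden states to games with a public state.

\paragraph{Tools from cryptography.}
Our encrypted state uses a standard algebraic authentication code~\cite{CDFPW08}. The edges form a split-state non-malleable code~\cite{DPW10}, and refreshing such codes is studied in~\cite{FNSV18}. That a random function is a two-source non-malleable extractor is due to Cheraghchi and Guruswami~\cite{CG14}; property (R3) in the appendix is a version of this fact. We need two further properties, because our tampering parties can communicate through the state: a bound under arbitrary product reweightings of the code, and a bound without additive error.

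\section{Preliminaries}

We write $\Delta(X)$ for the set of probability distributions on a finite set $X$. The distance between two distributions is their total variation distance.

\begin{definition}[Game]
A \emph{game} $\G$ has a finite set $S$ of states, an initial state $s_0$, and three players: the \emph{agents} $1$ and $2$ and the \emph{opponent} $\opp$. It has finite action sets $A_1,A_2,A_\opp$ and a transition function
\[
\delta\colon S\times A_1\times A_2\times A_\opp\to\Delta(S)
\]
with rational probabilities. Two states $\goal$ and $\fail$ are absorbing. The game is \emph{deterministic} if all transition probabilities are $0$ or $1$.
\end{definition}

These are the games of~\cite{BHMST26b} with a team of two. Only the strategies will differ.

\begin{definition}[Strategies]
A \emph{history} is a finite sequence $s^0\cdots s^t$ of states. The \emph{view} of player $p$ consists of the history and of its own actions $a_p^0\cdots a_p^{t-1}$. A \emph{strategy} for $p$ maps views to $\Delta(A_p)$. It has \emph{recall one} if it depends only on the history and on $a_p^{t-1}$. It is \emph{forgetful} if it depends only on the history. In every round the three players draw their actions independently.
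\end{definition}

By Kuhn's theorem~\cite{Kuh53,Aum64}, a player with perfect recall gains nothing from further private random variables. We use such variables freely to describe strategies.

\paragraph{Objectives and values.}
The \emph{reachability} objective is to visit $\goal$. The \emph{safety} objective is never to visit $\fail$. In both cases $\goal$ gives payoff $1$ and $\fail$ gives payoff $0$. The objectives differ only on plays that visit neither. A team strategy $\sigma=(\sigma_1,\sigma_2)$ \emph{guarantees} $v$ if it wins with probability at least $v$ against every strategy of the opponent. The \emph{value} $\val(\G)$ is the supremum of the numbers that the team can guarantee.

\begin{definition}[Game with signals]
A \emph{game with signals} $\HH$ is played by Max and Min. It has a finite set $Q$ of states, an initial state $q_0$, finite action sets $I,J$, finite signal sets $C,D$, and a rational transition function
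\[
\kappa\colon Q\times I\times J\to\Delta\bigl((Q\times C\times D)\cup\{\goal,\fail\}\bigr).
\]
In state $q$, Max picks $i\in I$, Min picks $j\in J$, and an outcome is drawn from $\kappa(q,i,j)$. The outcomes $\goal$ and $\fail$ end the game. After an outcome $(q',c,d)$, the state becomes $q'$, Max is told $c$ and Min is told $d$. Each player sees only its own actions and signals.
\end{definition}

Max has a reachability or safety objective, defined as above. We write $\underline{\val}(\HH)$ for the sup-inf of the probability that Max wins, and $\overline{\val}(\HH)$ for the inf-sup.

\section{Simulating Hidden States}

\begin{theorem}\label{thm:sim}
Given a game with signals $\HH$ and a rational $\varepsilon\in(0,1)$, one can compute a deterministic game $\G$ with two agents such that, for both reachability and safety,
\[
\underline{\val}(\HH)-\varepsilon\;\le\;\val(\G)\;\le\;\overline{\val}(\HH)+\varepsilon .
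\]
Moreover, if a fixed sequence of actions guarantees $v$ to Max in $\HH$, then a team strategy with recall one guarantees $v-\varepsilon$ in $\G$.
\end{theorem}

The proof has four steps. We first construct the secret that the agents hold, and then a stochastic game built around it. Next we bound the value of this game from below and from above. Finally we remove the random transitions.

\subsection{Tokens}

Let $X$ and $Y$ be disjoint sets of size $n$, and let $K$ be a finite nonempty set of colours. A \emph{colouring} is a map $\chi\colon X\times Y\to K\cup\{\bot\}$. We write $x\sim y$, and call $(x,y)$ an \emph{edge}, if $\chi(x,y)\neq\bot$. We put
\[
\Gamma_k(x)=\{y\in Y:\chi(x,y)=k\}.
\]
If all these sets are nonempty, we draw a \emph{token} as follows. We choose $x\in X$ and $k\in K$ uniformly and independently, and then $y$ uniformly in $\Gamma_k(x)$. The law of $(x,y)$ is denoted by $\mu$.

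The next definition describes agents who receive $(x,y)$ and return $(x',y')$. The factors $f$ and $g$ account both for their choices and for what they have made public about the token.

\begin{definition}[Tampering]
A \emph{tampering} is a distribution $P$ on quadruples $(x,x',y,y')\in X^2\times Y^2$ that is proportional to
\[
f(x,x')\,g(y,y')\,\mu(x,y)
\]
for some nonnegative functions $f$ and $g$. We consider the events
\[
\dev=\{(x',y')\neq(x,y)\},\qquad \forge=\dev\cap\{x'\sim y'\}.
\]
A tampering is \emph{$\tau$-calm} if $P(\dev)\le\tau$ and the laws of $x$ and of $y$ are each within distance $\tau$ of uniform.
\end{definition}

\begin{lemma}[Tokens]\label{lem:token}
Given $K$ and rationals $\rho\in(0,1/100]$ and $\eta>0$, put $\tau=\rho^4$. One can compute $n$ and a colouring, with all $\Gamma_k(x)$ nonempty, such that the following hold.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
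\item For every $k\in K$ and $T\subseteq Y$,
\[
\frac1n\sum_{x\in X}\left|\frac{|\Gamma_k(x)\cap T|}{|\Gamma_k(x)|}-\frac{|T|}{n}\right|\le\eta .
\]
\item Every $\tau$-calm tampering satisfies $P(\forge)\le60\rho\,P(\dev)$.
\item For every tampering there is a set $B\subseteq X\cup Y$ with $|B|\le\eta n$ and
\[
P(\forge,\ x'\notin B,\ y'\notin B)\le60\rho\,P(\dev)+\eta .
\]
\end{enumerate}
\end{lemma}

A random colouring of edge density $\rho$ has these properties; the proof is in Appendix~\ref{app:token}. It matters that $\tau$ does not depend on $\eta$. We will use (c) a number of times that depends on $\tau$, and (b) in all other rounds.

\subsection{The simulating game}\label{sec:game}

Fix $\HH$ and $\varepsilon$, and put
\[
\rho=\frac{\varepsilon}{300},\qquad \tau=\rho^4,\qquad
N=\Bigl\lceil\frac{20}{\varepsilon\tau^2}\Bigr\rceil,\qquad \eta=\frac{\varepsilon}{5N}.
\]
Let $\F$ be a prime field with at least $\max\{|Q|,5/\varepsilon\}$ elements. By adding unreachable states, we may assume that $Q=\F$. We apply Lemma~\ref{lem:token} with $K=\F^3$. The \emph{envelope} of a state $q$ under a colour $k=(k_0,k_1,k_2)$ is
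\[
e=(q+k_0,\ k_1q+k_2)\in\F^2 .
\]

\paragraph{Dealing.}
We identify each of the sets
\[
M_1=Y\times C,\qquad M_2=X,\qquad M_\opp=\F^2\times D
\]
with a cyclic group of the same size. Every action of player $p$ includes a \emph{mask} $m_p\in M_p$. To \emph{deal} a triple $(q,c,d)$, the transition function draws a token $(x,y)$. It computes the envelope $e$ of $q$ under $\chi(x,y)$, and it writes the three \emph{ciphertexts}
\[
(y,c)+m_1,\qquad x+m_2,\qquad (e,d)+m_\opp
\]
into the next state. A player that remembers its mask can decode its ciphertext.

\paragraph{States.}
Besides $s_0$, $\goal$ and $\fail$, the game $\G_0$ has \emph{ordinary} states. An ordinary state consists of three ciphertexts, a \emph{published vertex} in $X$, an \emph{audit count} in $\{0,\dots,N\}$, and a \emph{score}. The score is a multiple of $1/n$ in $[-N,N]$.

In round $0$ the game deals $(q_0,c_0,d_0)$, for arbitrary fixed signals $c_0,d_0$. It sets the count and the score to $0$ and publishes an arbitrary fixed vertex.

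\paragraph{Actions.}
Agent $1$ plays $(y',i,m_1)\in Y\times I\times M_1$, and agent $2$ plays $(x',m_2)\in X\times M_2$. The opponent plays $(e',j,m_\opp)\in\F^2\times J\times M_\opp$ and may add an \emph{audit} $(B,T)$. Here $B\subseteq X\cup Y$ is a \emph{blacklist} of size at most $\eta n$, and the \emph{test} $T$ is a subset of $X$ or a subset of $Y$. Audits are ignored once the count is $N$.

\paragraph{Transitions.}
From an ordinary state, the following steps are applied in order.
\begin{enumerate}[itemsep=2pt]
\item If $x'\not\sim y'$, go to $\fail$.
\item If there is an audit $(B,T)$ and $x'$ or $y'$ lies in $B$, go to $\fail$. If there is an audit and neither lies in $B$, increase the count by one and add $\one[v\in T]-|T|/n$ to the score. Here $v$ is whichever of $x',y'$ is on the side of $T$. If the score is now at least $\tau N/2$, go to $\fail$.
\item Let $k=\chi(x',y')$, $e'=(e'_0,e'_1)$ and $q=e'_0-k_0$. If $e'_1\neq k_1q+k_2$, go to $\goal$.
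\item Draw an outcome from $\kappa(q,i,j)$. If it is $\goal$ or $\fail$, go there. If it is $(q',c,d)$, deal it, and make $x'$ the published vertex.
\end{enumerate}
This is a finite game. The transition function does not know which token it dealt in the previous round. It sees only what the players return.

\subsection{An honest team loses little}

\begin{lemma}\label{lem:honest}
If a strategy $\pi$ guarantees $v$ to Max in $\HH$, then the team can guarantee $v-\varepsilon$ in $\G_0$. If $\pi$ is a fixed sequence of actions, recall one suffices.
\end{lemma}

\begin{proof}
Each agent chooses fresh uniform masks, decodes its ciphertext and returns the vertex that it received. Agent $1$ chooses $i$ by applying $\pi$ to the decoded signals and its earlier choices. If $\pi$ is a fixed sequence, both agents need only the history and their last mask.

Fix a strategy of the opponent. We compare the real play with an \emph{ideal} play, which differs in three ways:
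\begin{itemize}[itemsep=0pt]
\item steps 2 and 3 never end the game;
\item step 4 uses the state $q$ that was dealt, whatever $e'$ is;
\item in a test $T\subseteq Y$, the bit $\one[y\in T]$ is replaced by a coin of bias $|T|/n$.
\end{itemize}
The opponent's strategy is extended arbitrarily to views that arise only in the ideal play.

The agents' ciphertexts are uniform and independent of the rest of the ideal play. Each envelope is uniform and independent of the state that it contains, because $k_0$ and $k_2$ are uniform. The published vertices and the coins are fresh randomness too. So the opponent learns about the simulated play of $\HH$ only through the signals $d$. The ideal play is therefore a play of $\HH$ between $\pi$ and some strategy of Min, and it is winning with probability at least $v$.

At the start of an ideal round, condition on the opponent's view and on the simulated play so far. The current token has affected these only through its envelope $e$. Hence $x$ is uniform and independent of $k$, and $y$ is uniform in $\Gamma_k(x)$. Given $q$ and $e$, the entry $k_1$ is uniform and determines $k$. We now bound four exceptional events.
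\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \emph{A coin differs from the bit that it replaces.} Couple the two optimally, given $x$, $k$ and the past. The coin remains independent of these. By Lemma~\ref{lem:token}(a), they differ with probability at most $\eta$ per audit.
\item \emph{A blacklist is hit.} By Lemma~\ref{lem:token}(a) again, the probability per audit is at most
\[
|B\cap X|/n+|B\cap Y|/n+\eta\le2\eta .
\]
\item \emph{The score reaches $\tau N/2$.} The ideal score is a martingale with at most $N$ nonzero increments, each in $[-1,1]$. By Kolmogorov's inequality, the probability is at most $4/(\tau^2N)$.
\item \emph{The first returned envelope $e'\neq e$ would pass step 3.} Passing means that $e'_1-e_1=k_1(e'_0-e_0)$. This holds for at most one value of $k_1$, so the probability is at most $1/|\F|$.
\end{enumerate}
Outside these events, the real play either coincides with the ideal play or leaves it by moving to $\goal$. Their total probability is at most
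\[
3N\eta+\frac4{\tau^2N}+\frac1{|\F|}\le\varepsilon.\qedhere
\]
\end{proof}

\subsection{A dishonest team gains little}

Fix any team strategy $(\sigma_1,\sigma_2)$ in $\G_0$ and any strategy $\theta$ of Min in $\HH$. We construct a reply for the opponent. He chooses fresh uniform masks and always returns the envelope that he received. He chooses $j$ by applying $\theta$ to the decoded signals and his earlier choices. His audits depend only on the history, and we define them below by induction on its length.

For $t\ge1$, let $(x_t,y_t)$ be the token dealt in round $t-1$, and let $(x'_t,y'_t)$ be the pair returned in round $t$. The agents \emph{deviate} in round $t$ if these pairs differ. Consider a history $h=s^0\cdots s^t$ that ends in an ordinary state. Let $\Cl_h$ be the event that $h$ occurs and the agents do not deviate before round $t$. If $\PP(\Cl_h)>0$, let $P_h$ be the law of $(x_t,x'_t,y_t,y'_t)$ given $\Cl_h$. Both objects depend only on the audits at shorter histories.

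The next lemma says that, as long as the agents have not deviated, the current token is their only secret correlation.

\begin{lemma}\label{lem:product}
The distribution $P_h$ is a tampering.
\end{lemma}

\begin{proof}
Fix $h$. Let $\mathbf a_1$ and $\mathbf a_2$ be the agents' action sequences in rounds $0,\dots,t$. Together with $h$, the sequence $\mathbf a_1$ determines $y_1,\dots,y_t$ and all of Max's actions and signals. Likewise $\mathbf a_2$ determines $x_1,\dots,x_t$.

On $\Cl_h$, steps 1 and 3 have always been passed, and step 4 has always used the state that was dealt. So $\PP(\Cl_h,\mathbf a_1,\mathbf a_2)$ is the product of the following factors.
\begin{itemize}[itemsep=2pt]
\item The probabilities with which $\sigma_1$ chooses $\mathbf a_1$ and $\sigma_2$ chooses $\mathbf a_2$ along $h$.
\item Indicators stating that, in each round $1\le u<t$, we have $x'_u=x_u$ and $y'_u=y_u$, neither vertex is blacklisted, and the score and the published vertex are as in $h$. The audits are determined by $h$, so each indicator involves only one agent.
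\item The token probabilities $\mu(x_u,y_u)$ for $1\le u\le t$.
\item A sum, over the hidden states and over Min's actions and signals, of the corresponding probabilities under $\kappa$ and $\theta$, multiplied by $|M_\opp|^{-t}$. Indeed, whatever is dealt to the opponent, exactly one mask produces the ciphertext recorded in $h$. This factor involves only Max's actions and signals, hence only $\mathbf a_1$.
\end{itemize}
For $u<t$, the vertex $x_u$ is published in $h$, so we may regard $\mu(x_u,y_u)$ as a function of $\mathbf a_1$. The whole product thus has the form
\[
\tilde f(\mathbf a_2)\,\tilde g(\mathbf a_1)\,\mu(x_t,y_t).
\]
It remains to sum over $\mathbf a_2$ with $(x_t,x'_t)$ fixed, and over $\mathbf a_1$ with $(y_t,y'_t)$ fixed.
\end{proof}

\paragraph{The audits.}
The opponent audits at $h$ exactly when $\PP(\Cl_h)>0$, the count is below $N$, and $P_h$ is not $\tau$-calm. He uses the blacklist that Lemma~\ref{lem:token}(c) gives for $P_h$.

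If $P_h(\dev)>\tau$, he takes $T=\emptyset$. Otherwise the law of one of the dealt vertices $v\in\{x_t,y_t\}$ is more than $\tau$ away from uniform. He then takes a set $T$ on the side of $v$ with
\[
P_h(v\in T)-|T|/n>\tau .
\]

\begin{lemma}\label{lem:budget}
With probability at least $1-4/(\tau^2N)$, no event $\Cl_h$ occurs for a history $h$ with audit count $N$.
\end{lemma}

\begin{proof}
We define $Z_1,\dots,Z_N\in[-1,1]$. Suppose that the $r$-th audit takes place at a history $h$ and that $\Cl_h$ holds. We put $Z_r=1$ if the agents deviate in that round, and $Z_r=\one[v\in T]-|T|/n$ if they do not. In all other cases we put $Z_r=\tau$.

For either choice of $T$, we have $\mathbb E[Z_r\mid\Cl_h]\ge\tau$. On $\Cl_h$, the values $Z_1,\dots,Z_{r-1}$ can be read from the scores in $h$. Hence
\[
\mathbb E[Z_r\mid Z_1,\dots,Z_{r-1}]\ge\tau .
\]
The differences between the $Z_r$ and these conditional expectations are orthogonal, and each has second moment at most $1$. Chebyshev's inequality gives
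\[
\PP\Bigl(\sum_rZ_r<\tau N/2\Bigr)\le\frac{N}{(\tau N/2)^2}=\frac4{\tau^2N}.
\]
If $\Cl_h$ occurs with count $N$, then $\sum_rZ_r$ is the score in $h$. This score is below $\tau N/2$, since the game has not moved to $\fail$.
\end{proof}

\begin{lemma}\label{lem:sound}
We have $\val(\G_0)\le\overline{\val}(\HH)+\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the event that the agents deviate, and that their first deviation passes step 1 and avoids the blacklist, if there is one. We split $\Phi$ according to the history $h$ at which this happens.

If the count in $h$ is below $N$, then either $P_h$ is $\tau$-calm and Lemma~\ref{lem:token}(b) applies, or there is an audit and Lemma~\ref{lem:token}(c) applies. Histories with count $N$ are covered by Lemma~\ref{lem:budget}. Therefore
\[
\PP(\Phi)\le 60\rho\sum_h\PP(\Cl_h)P_h(\dev)+\eta\sum_{h\text{ audited}}\PP(\Cl_h)+\frac4{\tau^2N}.
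\]
The first sum is the probability that the agents ever deviate, so it is at most $1$. The second is at most the expected number of audits, so it is at most $N$. Hence $\PP(\Phi)\le3\varepsilon/5$.

We now define a strategy $\pi$ for Max in $\HH$. Max privately simulates $\G_0$. He runs both agents, draws the tokens and computes the audits from the simulated history. He inserts his real signals into the deals and plays the action $i$ of agent $1$. For the opponent's ciphertexts he uses fresh uniform values. This is their true joint law with the simulated play, because the opponent's masks are uniform. Once the simulated agents deviate, or lose in step 2, Max continues arbitrarily.

This couples the play of $\G_0$ with the play of $\HH$ under $(\pi,\theta)$. Outside $\Phi$, the former either follows the latter or leaves it by moving to $\fail$. So the team wins with probability at most $3\varepsilon/5$ plus the probability that $\pi$ wins against $\theta$. The team strategy and $\theta$ were arbitrary, and the lemma follows.
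\end{proof}

\subsection{Removing chance}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Lemmas~\ref{lem:honest} and~\ref{lem:sound} prove the claims for $\G_0$. To make the game deterministic, we use a jointly controlled lottery~\cite{AM95}. Let $R$ be a common denominator of the transition probabilities. In $\G$, agent $1$ and the opponent also choose $r_1,r_\opp\in\mathbb Z/R\mathbb Z$. The sum $r_1+r_\opp$ takes the place of a uniform seed for the transition.

Suppose that agent $1$ chooses $r_1$ uniformly in every round and never uses it again. Then the seed is uniform and independent of everything else, and the opponent's choices of $r_\opp$ are merely private randomness. So whatever the team guarantees in $\G_0$, it guarantees in $\G$, and recall one is preserved.

Conversely, take a team strategy in $\G$. Treating the choices of $r_1$ as private randomness gives a team strategy in $\G_0$. Any reply to it in $\G_0$, extended by fresh uniform choices of $r_\opp$, achieves the same payoff in $\G$. Hence $\val(\G)=\val(\G_0)$.
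\end{proof}

\section{Reachability}

We use the following theorem of Condon and Lipton. Detailed proofs appear in~\cite{MHC03,Rot24}.

\begin{proposition}[\cite{CL89}]\label{prop:pfa}
Fix a rational $\varepsilon>0$. From a two-counter machine one can compute a probabilistic finite automaton with the following property. If the machine halts, some word is accepted with probability at least $1-\varepsilon$. Otherwise every word is accepted with probability at most $\varepsilon$.
\end{proposition}

\begin{theorem}\label{thm:reach}
Fix a rational $\lambda\in(0,1/2)$. From a two-counter machine one can compute a deterministic reachability game $\G$ with two agents such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item if the machine halts, a team strategy with recall one guarantees more than $1-\lambda$;
\item if it does not halt, then $\val(\G)<\lambda$.
\end{enumerate}
In particular, no algorithm approximates the value within any fixed additive error below $1/2$.
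\end{theorem}

\begin{proof}
Let $\varepsilon=\lambda/3$, and take the automaton of Proposition~\ref{prop:pfa}. Let $\HH$ have the states of the automaton, trivial signals, and a single action for Min. Max either plays a letter, which advances the automaton, or stops. Stopping leads to $\goal$ from an accepting state and to $\fail$ from any other state.

Every strategy of Max is a mixture of fixed action sequences. So both values of $\HH$ equal the supremum of the acceptance probabilities. Theorem~\ref{thm:sim} gives a game in which recall one guarantees $1-2\varepsilon$ if the machine halts, and whose value is at most $2\varepsilon$ otherwise.

An algorithm with error $c<1/2$ would decide halting, by taking $\lambda<1/2-c$.
\end{proof}

The strategies in (i) are finite-state controllers. They store the last mask and a position in a fixed word. So the theorem applies to every class of strategies that contains these controllers and is contained in perfect recall.

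For matching upper bounds, let $u_L(\sigma,\sigma_\opp)$ be the probability of reaching $\goal$ within $L$ rounds in the case of reachability, and of avoiding $\fail$ for $L$ rounds in the case of safety. Put $v_L=\sup_\sigma\inf_{\sigma_\opp}u_L$. The next proof adapts the compactness argument used for safety in~\cite{BHMST26b}.

\begin{lemma}\label{lem:horizon}
For reachability, $\val(\G)=\sup_Lv_L$. For safety, $\val(\G)=\inf_Lv_L$, and some team strategy guarantees this value. Comparisons between $v_L$ and a rational number are decidable.
\end{lemma}

\begin{proof}
The strategy spaces are countable products of simplices, so they are compact. Each $u_L$ is a polynomial in finitely many coordinates. Hence it is continuous, and comparisons with $v_L$ are first-order sentences over the reals, which are decidable~\cite{Tar51}.

For reachability, $u_L$ increases to the winning probability. Let $c=\sup_Lv_L$, so that $\val(\G)\ge c$. Fix $\sigma$. The sets $\{\sigma_\opp:u_L(\sigma,\sigma_\opp)\le c\}$ are nonempty, closed and decreasing. A common point holds $\sigma$ to at most $c$.

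For safety, $u_L$ decreases to the winning probability. Let $c=\inf_Lv_L$, so that $\val(\G)\le c$. The sets $\{\sigma:\inf_{\sigma_\opp}u_L(\sigma,\sigma_\opp)\ge c\}$ are nonempty, closed and decreasing. A common point guarantees $c$.
\end{proof}

\begin{corollary}\label{cor:threshold}
For every fixed rational $t\in(0,1)$, deciding whether a reachability game has value greater than $t$ is $\mathsf{RE}$-complete.
\end{corollary}

\begin{proof}
Membership follows from Lemma~\ref{lem:horizon}. Hardness follows from Theorem~\ref{thm:reach} with $\lambda<\min\{t,1-t\}$.
\end{proof}

\section{Safety}

For safety we let the opponent choose the word.

\begin{theorem}\label{thm:safe}
Fix a rational $\lambda\in(0,1/2)$. From a two-counter machine one can compute a deterministic safety game $\G$ with two agents such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item if the machine does not halt, a team strategy with recall one guarantees more than $1-\lambda$;
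\item if it halts, then $\val(\G)<\lambda$.
\end{enumerate}
For every fixed rational $t\in(0,1)$, deciding whether a safety game has value at least $t$ is $\mathsf{coRE}$-complete.
\end{theorem}

\begin{proof}
Take $\varepsilon$ and the automaton as in Theorem~\ref{thm:reach}. Now Max has a single action, and Min plays letters or stops. Stopping leads to $\fail$ from an accepting state and to $\goal$ from any other state. Both safety values of this game equal $1$ minus the supremum of the acceptance probabilities. Theorem~\ref{thm:sim} gives (i) and (ii). The last claim follows from these and from Lemma~\ref{lem:horizon}.
\end{proof}

The positive case cannot be strengthened to value $1$.

\begin{proposition}
A safety game has value $1$ if and only if a forgetful team wins it surely. This can be decided in polynomial time.
\end{proposition}

\begin{proof}
Suppose that the value is $1$. By Lemma~\ref{lem:horizon}, some team strategy $\sigma$ guarantees $1$. At each view, let each agent play one fixed action in the support of its strategy. If a finite play compatible with these choices reached $\fail$, it would have positive probability under $\sigma$ against a suitable opponent. So the new strategies win surely. They are deterministic, and so each agent can recompute its past actions from the history. The converse is immediate, and sure safety is in $\mathsf P$~\cite{BHMST26a}.
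\end{proof}

\section{Individually Randomised ATL and Discounted Values}

Individually Randomised ATL~\cite{BHMST26a} has formulas $\langle\!\langle C\rangle\!\rangle^{\mathsf{ind}}_{>t}\,\psi$. Such a formula says that the coalition $C$, without shared randomness, can guarantee more than $t$ for the path property $\psi$. Theorem~\ref{thm:reach} gives the following at once.

\begin{corollary}
If agents have perfect recall, or recall one, then model checking the fixed formula $\langle\!\langle1,2\rangle\!\rangle^{\mathsf{ind}}_{>1/2}\,\Diamond\goal$ is undecidable on deterministic game structures with three players.
\end{corollary}

The simulation also preserves rewards. Suppose that round $t$ yields a reward $w_t\in[0,1]$, which depends on the state and the actions and is not announced. For $\beta\in(0,1)$, let $\val_\beta$ be the max-min value of the payoff $\sum_t\beta(1-\beta)^tw_t$.

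\begin{corollary}
There is a finite game with a public state and a team of two, with perfect recall, for which $\val_\beta$ does not converge as $\beta\to0$.
\end{corollary}

\begin{proof}
Ziliotto~\cite{Zil16} constructs a finite zero-sum game with signals $\HH$, with rewards in $[0,1]$, whose discounted values do not converge. It does not use the outcomes $\goal$ and $\fail$. We build $\G_0$ from it as in Section~\ref{sec:game}. The reward is $0$ in round $0$. It is $0$ from the round that moves to $\fail$ onwards, and $1$ from the round that moves to $\goal$ onwards. In every other round it is the reward of $(q,i,j)$ in $\HH$.

The proofs of Lemmas~\ref{lem:honest} and~\ref{lem:sound} couple whole plays. Outside events of probability at most $\varepsilon$, the play of $\G_0$ follows that of $\HH$ with a delay of one round. It can leave only for $\goal$ in the first proof, and only for $\fail$ in the second. Discounted games with signals have a value, so
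\[
|\val_\beta(\G_0)-(1-\beta)\val_\beta(\HH)|\le\varepsilon\qquad\text{for every }\beta .
\]
The game $\G_0$ does not depend on $\beta$. We choose $\varepsilon$ smaller than half the difference between the upper and lower limits of $\val_\beta(\HH)$.
\end{proof}

\section{Conclusions}

The decidability of quantitative questions for teams without shared randomness depends on the agents being forgetful. Once they may remember one action, a game with a public state can simulate any two-player game with hidden states, and its value cannot be approximated at all. A tool that uses the algorithms of~\cite{BHMST26a,BHMST26b} therefore certifies what a team can achieve. No tool can be complete for teams with private memory.

Three questions remain. First, we do not know whether almost-sure or limit-sure reachability is decidable under perfect recall. Example~\ref{ex:door} shows that both differ from their forgetful versions. Our games do not reach value $1$, since an audit can defeat an honest team with small probability. The limit-sure problem appears to be related to deciding whether a secret key can be distilled from a given source, where unexpected obstructions exist~\cite{PGR26}.

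Second, our simulation uses the fact that the agents do not see the opponent's actions. It does not cover games in which those actions are public.

Third, the construction is computable but large. An efficient version of Lemma~\ref{lem:token}, with a small family of audits, could give complexity lower bounds for bounded horizons.

\begin{thebibliography}{99}\small
\bibitem{Aum64} R.~J. Aumann. Mixed and behavior strategies in infinite extensive games. In \emph{Advances in Game Theory}, 1964.
\bibitem{AM95} R.~J. Aumann and M.~Maschler, with R.~E. Stearns. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.
\bibitem{BK76} T.~Bewley and E.~Kohlberg. The asymptotic theory of stochastic games. \emph{Math. Oper. Res.} 1, 1976.
\bibitem{BHMST26a} L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee and K.~S. Thejaswini. Randomise alone, reach as a team. arXiv:2603.07094, 2026.
\bibitem{BHMST26b} L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee and K.~S. Thejaswini. Limit-sure winning in team games without shared randomness. arXiv:2610.13569, 2026.
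\bibitem{CG18} A.~Celli and N.~Gatti. Computational results for extensive-form adversarial team games. In \emph{AAAI}, 2018.
\bibitem{CLSZ26} K.~Chatterjee, D.~Lurie, R.~Saona and B.~Ziliotto. Approximating the uniform value in hidden stochastic games with Doeblin condition. arXiv:2602.06480, 2026.
\bibitem{CG14} M.~Cheraghchi and V.~Guruswami. Non-malleable coding against bit-wise and split-state tampering. In \emph{TCC}, 2014. arXiv:1309.1151.
\bibitem{CL89} A.~Condon and R.~J. Lipton. On the complexity of space bounded interactive proofs. In \emph{FOCS}, 1989.
\bibitem{Cou03} J.-M. Coulomb. Stochastic games without perfect monitoring. \emph{Int. J. Game Theory} 32, 2003.
\bibitem{CDFPW08} R.~Cramer, Y.~Dodis, S.~Fehr, C.~Padr\'o and D.~Wichs. Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors. In \emph{EUROCRYPT}, 2008.
\bibitem{dAF03} L.~de Alfaro and M.~Faella. Information flow in concurrent games. In \emph{ICALP}, 2003.
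\bibitem{DPW10} S.~Dziembowski, K.~Pietrzak and D.~Wichs. Non-malleable codes. In \emph{ICS}, 2010.
\bibitem{FNSV18} A.~Faonio, J.~B. Nielsen, M.~Simkin and D.~Venturi. Continuously non-malleable codes with split-state refresh. In \emph{ACNS}, 2018.
\bibitem{GH10} O.~Gossner and J.~H\"orner. When is the lowest equilibrium payoff in a repeated game equal to the minmax payoff? \emph{J. Econ. Theory} 145, 2010.
\bibitem{GT07} O.~Gossner and T.~Tomala. Secret correlation in repeated games with imperfect monitoring. \emph{Math. Oper. Res.} 32(2):413--424, 2007.
\bibitem{Kuh53} H.~W. Kuhn. Extensive games and the problem of information. In \emph{Contributions to the Theory of Games II}, 1953.
\bibitem{Leh91} E.~Lehrer. Internal correlation in repeated games. \emph{Int. J. Game Theory} 19, 1991.
\bibitem{MHC03} O.~Madani, S.~Hanks and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artif. Intell.} 147, 2003.
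\bibitem{Ney03} A.~Neyman. Stochastic games: existence of the minmax. In \emph{Stochastic Games and Applications}, Kluwer, 2003.
\bibitem{PGR26} J.~Pauwels, N.~Gisin and R.~Renner. Bipartite bound information exists. arXiv:2607.25838, 2026.
\bibitem{PR79} G.~L. Peterson and J.~H. Reif. Multiple-person alternation. In \emph{FOCS}, 1979.
\bibitem{PR90} A.~Pnueli and R.~Rosner. Distributed reactive systems are hard to synthesize. In \emph{FOCS}, 1990.
\bibitem{RSV03} D.~Rosenberg, E.~Solan and N.~Vieille. The maxmin value of stochastic games with imperfect monitoring. \emph{Int. J. Game Theory} 32, 2003.
\bibitem{Rot24} G.~Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.
\bibitem{Tar51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\bibitem{vSK97} B.~von Stengel and D.~Koller. Team-maxmin equilibria. \emph{Games Econ. Behav.} 21, 1997.
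\bibitem{Zil16} B.~Ziliotto. Zero-sum repeated games: counterexamples to the existence of the asymptotic value and the conjecture $\operatorname{maxmin}=\lim v_n$. \emph{Ann. Probab.} 44, 2016.
\end{thebibliography}

\appendix

\section{Tokens}\label{app:token}

We prove Lemma~\ref{lem:token}. We fix $K$ and $\rho$ and let $n$ grow. Every $o(1)$ term is uniform over all vertices, sets and measures under consideration. We write $\Gamma(v)$ for the set of neighbours of a vertex $v$, and $|f|$ for the total mass of a measure $f$. A measure on $X$ or on $Y$ is \emph{thin} if its total mass is at most $1$ and each point has mass at most $n^{-1/4}$.

\subsection{Random colourings}

\begin{lemma}\label{lem:random}
For all large $n$ there is a colouring with the following properties.
\begin{enumerate}[label=(R\arabic*),itemsep=2pt]
\item We have $|\Gamma_k(x)|=(\rho/|K|+o(1))n$. Every vertex has $(\rho+o(1))n$ neighbours. Any two distinct vertices on the same side have $(\rho^2+o(1))n$ common neighbours.
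\item For thin measures $f$ on $X$ and $g$ on $Y$, and for every $k\in K$,
\[
\sum f(x)g(y)\one[\chi(x,y)=k]=\frac{\rho}{|K|}|f||g|+o(1).
\]
Consequently $\sum f(x)g(y)\one[x\sim y]=\rho|f||g|+o(1)$.
\item Let $f$ on $X^2$ and $g$ on $Y^2$ be measures whose four marginals are thin. If at least one of them vanishes on the diagonal, then
\[
\sum f(x,x')g(y,y')\one[x\sim y]\one[x'\sim y']=\rho^2|f||g|+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We colour the pairs independently, using each colour with probability $\rho/|K|$ and $\bot$ with probability $1-\rho$. Property (R1) holds with probability tending to $1$, by Hoeffding's inequality and a union bound.

For (R3), let $\ell=\lceil n^{1/20}\rceil$ and $\zeta=n^{-1/100}$. Consider two lists of pairs $(x_i,x'_i)_{i\le\ell}$ and $(y_j,y'_j)_{j\le\ell}$. We call them \emph{separated} if pairs with different indices share no vertex, and at least one list has no diagonal pair. In that case the $2\ell^2$ cells $(x_i,y_j)$ and $(x'_i,y'_j)$ are distinct. So the $\ell^2$ variables $\one[x_i\sim y_j]\one[x'_i\sim y'_j]$ are independent and have mean $\rho^2$.

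Their average differs from $\rho^2$ by more than $\zeta$ with probability at most $2\exp(-2\zeta^2\ell^2)$. There are at most $n^{4\ell}$ choices of lists, and $\ell\log n=o(\zeta^2\ell^2)$. Hence, with probability tending to $1$, all separated lists have an average within $\zeta$ of $\rho^2$. Fix such a colouring.

Let $f$ and $g$ be as in (R3). If one of them has mass below $n^{-1/8}$, both sides are $o(1)$. Otherwise, sample the two lists independently from $f/|f|$ and $g/|g|$. All marginal probabilities are at most $n^{-1/8}$, so the lists are separated with probability $1-O(\ell^2n^{-1/8})=1-o(1)$. The expected average is therefore $\rho^2+o(1)$. It also equals the sum in (R3) divided by $|f||g|$.

Property (R2) follows by the same argument, with lists of distinct vertices and the variables $\one[\chi(x_i,y_j)=k]$.
\end{proof}

From now on we fix such a colouring.

\subsection{Proof of (a)}

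Let $U$ be the set of $x$ with $|\Gamma_k(x)\cap T|>\rho|T|/|K|$. We apply (R2) with $g=\one_T/n$, first for $f=\one_U/n$ and then for $f=\one_{X\setminus U}/n$. This gives
\[
\sum_x\Bigl||\Gamma_k(x)\cap T|-\frac{\rho|T|}{|K|}\Bigr|=o(n^2).
\]
By (R1), the left side of (a) is then $o(1)$.

\subsection{A normal form for tamperings}

By (R1), we have $\mu(x,y)=(1+o(1))\one[x\sim y]/(\rho n^2)$. So every tampering is pointwise within a factor $1+o(1)$ of a distribution
\begin{equation}\label{eq:normal}
P(x,x',y,y')=\frac{f(x,x')\,g(y,y')\,\one[x\sim y]}{Z},
\end{equation}
where $f$ and $g$ are probability measures and $Z>0$ normalises. It suffices to prove two statements about such distributions.
\begin{itemize}[itemsep=2pt]
\item[(b$'$)] If $P(\dev)\le2\tau$ and the laws of $x$ and $y$ are within $2\tau$ of uniform, then $P(\forge)\le50\rho\,P(\dev)$.
\item[(c$'$)] There is a set $B$ of size $o(n)$ with $P(\forge,\ x'\notin B,\ y'\notin B)\le\rho\,P(\dev)+o(1)$.
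\end{itemize}
For $U\subseteq X$, we write $f(U)$ for the mass of the pairs $(x,x')$ with $x\in U$, and we put $f(x)=f(\{x\})$. We use the same notation for $g$.

\subsection{Proof of (b$'$)}

Let $P_X$ and $P_Y$ be the laws of $(x,x')$ and of $(y,y')$. We first show that $g$ is comparable to $P_Y$. From \eqref{eq:normal},
\begin{equation}\label{eq:marginal}
P_Y(y,y')=g(y,y')\,\frac{f(\Gamma(y))}{Z},
\qquad
P(x\in U)\le\frac{f(U)}{Z}\quad\text{for all }U\subseteq X .
\end{equation}
For each vertex $y_0\in Y$, we have $P(x\in\Gamma(y_0))\ge\rho-2\tau-o(1)\ge\rho/2$. Hence $f(\Gamma(y_0))/Z\ge\rho/2$. By this and the symmetric argument,
\begin{equation}\label{eq:dominate}
g\le\frac2\rho P_Y,\qquad f\le\frac2\rho P_X .
\end{equation}

The law of $x$ is at most $1/n$ pointwise, apart from a total mass of $2\tau$. By \eqref{eq:dominate}, the $x$-marginal of $f$ is therefore a thin measure plus a remainder of mass at most $4\tau/\rho=4\rho^3$. The same holds for $g$. So (R2) gives $Z\in[\rho/2,2\rho]$.

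Let $Y_1$ be the set of $y$ with $f(\Gamma(y))\notin[\rho/2,2\rho]$. Suppose that at least $n^{1/4}$ vertices fell on the same side of this interval. The uniform measure on them would be thin. By (R2), the average of $f(\Gamma(y))$ over them would be within $4\rho^3+o(1)$ of $\rho$, a contradiction. Thus $|Y_1|<2n^{1/4}$.

It follows that $P(y\in Y_1)\le3\tau$, and so $g(Y_1)\le6\rho^3$ by \eqref{eq:dominate}. For $y\notin Y_1$, equation \eqref{eq:marginal} gives
\[
\tfrac14P_Y(y,y')\le g(y,y')\le4P_Y(y,y').
\]

Now fix $x\neq x'$. By (R1),
\[
g(\Gamma(x))\ge\tfrac14\bigl(\rho-2\tau-3\tau-o(1)\bigr)\ge\rho/5 .
\]
By (R1) and \eqref{eq:dominate}, and since $\rho\le1/100$,
\begin{align*}
g\bigl(\{(y,y'):x\sim y,\ x'\sim y'\}\bigr)
&\le g(\{y\neq y'\})+g(Y_1)+4P\bigl(y\in\Gamma(x)\cap\Gamma(x')\bigr)\\
&\le4\rho^3+6\rho^3+4\bigl(\rho^2+2\tau+o(1)\bigr)\le5\rho^2 .
\end{align*}
The conditional probability of $x'\sim y'$ given $(x,x')$ is the ratio of these two quantities, so it is at most $25\rho$. By symmetry, the same bound holds given any pair $(y,y')$ with $y\neq y'$. Therefore
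\[
P(\forge)\le25\rho\bigl(P(x\neq x')+P(y\neq y')\bigr)\le50\rho\,P(\dev).
\]

\subsection{Proof of (c$'$)}

Let $m=\lceil n^{1/4}\rceil$. Let $X_0$ consist of $m$ vertices with the largest values $f(x)$, and define $Y_0$ in the same way from $g$. We partition the quadruples into $2m$ \emph{slices} and a \emph{tail}. The slices are the events $\{x=x_0\}$ for $x_0\in X_0$, and $\{x\notin X_0,\ y=y_0\}$ for $y_0\in Y_0$. The tail is $\{x\notin X_0,\ y\notin Y_0\}$. We discard parts of probability zero. To each remaining part $W$ we attach measures $f_W$ on $X^2$ and $g_W$ on $Y^2$, of mass at most $1$.

\paragraph{Slices.}
On a slice, one of $x$ and $y$ is fixed, so $\one[x\sim y]$ depends on only one side. Hence $P(\cdot\mid W)$ is a product $f_W\otimes g_W$ of probability measures.

\paragraph{The tail.}
Let $a=\min_{x\in X_0}f(x)$. It is positive, because the tail has positive probability. Put $\bar f(x)=\min\{f(x),a\}$. Then $|\bar f|\ge ma$, so $\bar f/|\bar f|$ is thin. Define $\bar g$ likewise. By (R2),
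\[
Z\ge\sum\bar f(x)\bar g(y)\one[x\sim y]\ge\frac\rho2\,|\bar f||\bar g| .
\]
Let $f_W$ be the restriction of $f/|\bar f|$ to $x\notin X_0$, and let $g_W$ be the restriction of $g/|\bar g|$ to $y\notin Y_0$. The $x$-marginal of $f_W$ and the $y$-marginal of $g_W$ are thin. On the tail,
\[
P=c\,f_W\,g_W\,\one[x\sim y],\qquad\text{where }c=\frac{|\bar f||\bar g|}{Z}\le\frac2\rho .
\]

\paragraph{The blacklist.}
Let $B$ contain every $x'$ of marginal mass above $n^{-1/4}$ under some $f_W$, and every $y'$ of marginal mass above $n^{-1/4}$ under some $g_W$. Then $|B|\le2(2m+1)n^{1/4}=o(n)$.

The event $\dev\cap\{x'\notin B,\ y'\notin B\}$ is the disjoint union of two rectangles:
\begin{align*}
E_1&=\{x'\neq x,\ x'\notin B\}\times\{y'\notin B\},\\
E_2&=\{x'=x,\ x'\notin B\}\times\{y'\neq y,\ y'\notin B\}.
\end{align*}
Fix a part $W$ and a rectangle $E_i$. Let $f^\circ$ and $g^\circ$ be the restrictions of $f_W$ and $g_W$ to the two sides of $E_i$. Their $x'$- and $y'$-marginals are thin, by the choice of $B$.

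If $W$ is a slice, we apply (R2) to these marginals and get
\[
P(E_i,\ x'\sim y'\mid W)=\rho\,P(E_i\mid W)+o(1).
\]
If $W$ is the tail, all four marginals are thin, and one of $f^\circ,g^\circ$ vanishes on the diagonal. So (R2) and (R3) give
\begin{align*}
P(W\cap E_i)&=c\bigl(\rho|f^\circ||g^\circ|+o(1)\bigr),\\
P(W\cap E_i,\ x'\sim y')&=c\bigl(\rho^2|f^\circ||g^\circ|+o(1)\bigr).
\end{align*}
As $c\le2/\rho$, the second probability is $\rho$ times the first, up to $o(1)$. We add the estimates for the slices, weighted by $P(W)$, to those for the tail. This proves (c$'$).

\subsection{Computing the colouring}

We have shown that a colouring satisfying (a), (b) and (c) exists for all large $n$. For a given colouring, (a) is a finite check. Statements (b) and (c) are first-order sentences over the reals in the entries of $f$ and $g$, so they are decidable~\cite{Tar51}. Enumerating $n$ and $\chi$ therefore finds a suitable colouring. This completes the proof of Lemma~\ref{lem:token}.\qed

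\end{document}
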